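\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools,enumitem,hyperref}
\setlist[enumerate]{label=\textnormal{(\roman*)}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\BR}{\mathrm{BR}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\bK}{\mathbf K}
\newcommand{\bE}{\mathbf E}
\newcommand{\bA}{\mathbf A}

\title{Mixed volumes of three convex bodies and the hive cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

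\begin{abstract}
We determine the possible mixed volumes of three convex bodies in $\R^n$, up
to a factor $C^n$ with $C$ an absolute constant. Their logarithms always lie
within $O(n)$ of a Knutson--Tao hive, and every hive lies within $10n$ of the
logarithms of the mixed volumes of three ellipsoids. The order $n$ is optimal.
To this accuracy, the ternary bounded ratios of Bathija, Rohatgi and Soskin form
a complete system of inequalities. Their optimal constants are exponential in
$n$ for mixed volumes, whereas for Lorentzian polynomials they can be
exponential in $n^2$. The main step is the construction of a pencil of positive
definite matrices whose eigenvalues follow a prescribed honeycomb up to a factor
independent of $n$.
\end{abstract}

\maketitle

\section{Introduction}

Fix $n\ge2$. Let $e_1,e_2,e_3$ be the standard basis of $\R^3$, and put
\[
 H(n)=\{\alpha\in\Z_{\ge0}^3:\alpha_1+\alpha_2+\alpha_3=n\}.
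\]
A \emph{convex body} is a compact convex subset of $\R^n$ with nonempty
interior. The \emph{mixed volumes} of a triple $\bK=(K_1,K_2,K_3)$ of convex
bodies, and the \emph{mixed discriminants} of a triple $\bA=(A_1,A_2,A_3)$ of
real positive definite $n\times n$ matrices, are defined by
\begin{align*}
 f_{\bK}(x)&=\Vol(x_1K_1+x_2K_2+x_3K_3)
   =\sum_{\alpha\in H(n)}\frac{n!}{\alpha!}\,V_\alpha(\bK)\,x^\alpha,\\
 f_{\bA}(x)&=\det(x_1A_1+x_2A_2+x_3A_3)
   =\sum_{\alpha\in H(n)}\frac{n!}{\alpha!}\,D_\alpha(\bA)\,x^\alpha.
\end{align*}

The Heine--Shephard problem asks which arrays of numbers occur as mixed volumes.
Shephard solved it for two bodies, where the answer is log-concavity
\cite{She60}, and Heine solved it for three bodies in the plane \cite{Hei38}.
Gurvits conjectured that for three bodies in any dimension the consequences of
the Alexandrov--Fenchel inequality are sufficient \cite{Gur09}. In the language
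of Br\"and\'en and Huh, this would make every ternary Lorentzian form a volume
polynomial. The conjecture fails for $n=3$ \cite{BH20}, and further inequalities
have since been found \cite{HMWX26}. Folkerts recently proved that for $n\ge3$
the mixed volumes of three convex sets do not even form a semialgebraic set
\cite{Fol26}. So an answer by finitely many polynomial inequalities can only be
approximate. The natural accuracy is a factor $C^n$, which is the effect of
dilating the bodies by a constant.

Bathija, Rohatgi and Soskin approached mixed volumes through the multiplicative
inequalities satisfied by Lorentzian polynomials \cite{BRS26}. For
$\gamma\in\R^{H(n)}$ and a positive array $v=(v_\alpha)_{\alpha\in H(n)}$, write
\[
 R_\gamma(v)=\prod_{\alpha}v_\alpha^{\gamma_\alpha},
 \qquad |\gamma|_1=\sum_\alpha|\gamma_\alpha|.
\]
Let $c_{\mathrm{Lor}}(\gamma)$ be the supremum of $R_\gamma(v)$ over all $v$ for
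which $\sum_\alpha v_\alpha x^\alpha/\alpha!$ is strictly Lorentzian. The vector
$\gamma$ is a \emph{bounded ratio} if this supremum is finite. It is shown in
\cite[Section~3]{BRS26} that the cone $\BR(n)$ of bounded ratios is generated by
the exponent vectors of the \emph{triangular ratios}
\[
 \frac{v_{\beta+2e_i}\,v_{\beta+e_j+e_k}}{v_{\beta+e_i+e_j}\,v_{\beta+e_i+e_k}},
 \qquad \beta\in H(n-2),\quad \{i,j,k\}=\{1,2,3\},
\]
and \cite[Theorem~B]{BRS26} computes $c_{\mathrm{Lor}}(\gamma)$. The polar of
$\BR(n)$ is the cone of \emph{hives} of Knutson and Tao \cite{KT99}. These are
the functions $h:H(n)\to\R$ satisfying the \emph{rhombus inequalities}
\begin{equation}\label{eq:rhombus}
 h(\beta+2e_i)+h(\beta+e_j+e_k)\le h(\beta+e_i+e_j)+h(\beta+e_i+e_k).
\end{equation}

This leaves two questions about convex bodies. How large are the true constants?
And do mixed volumes obey constraints that bounded ratios miss? Our main theorem
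answers both up to a factor $C^n$.

\begin{theoremA}[Mixed volumes of three bodies]
There is an absolute constant $C$ such that the following hold for every
$n\ge2$.
\begin{enumerate}
\item For every triple $\bK$ of convex bodies in $\R^n$ there is a hive $h$ with
\[
 |\log V_\alpha(\bK)-h(\alpha)|\le Cn\qquad\text{for all }\alpha\in H(n).
\]
\item For every hive $h$ there is a triple $\bE$ of ellipsoids in $\R^n$ with
\[
 |\log V_\alpha(\bE)-h(\alpha)|\le 10n\qquad\text{for all }\alpha\in H(n).
\]
\end{enumerate}
Both statements hold for mixed discriminants, with errors $3n$ and $16n$.
\end{theoremA}

Part (i) follows quickly from Milman's ellipsoid theorem. The main work is in
part (ii), where the hive may be arbitrarily large and may lie on any face of
the cone. We deduce it from a stronger statement about eigenvalues. For a hive
$h$ and $\sigma\in\R$, set
\begin{equation}\label{eq:profile}
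 S_a(\sigma)=\max_{0\le p\le a}\bigl(h(n-a,p,a-p)+p\sigma\bigr),
 \qquad u_a(\sigma)=S_a(\sigma)-S_{a-1}(\sigma).
\end{equation}
We call $(u_1,\dots,u_n)$ the \emph{profile} of $h$. The graphs of these
functions make up the nonvertical edges of the honeycomb dual to $h$. Let
$\lambda_1(M)\ge\dots\ge\lambda_n(M)$ denote the eigenvalues of a symmetric
matrix $M$.

\begin{theoremB}[Pencils with a prescribed honeycomb]
For every hive $h$ there are real positive definite $n\times n$ matrices
$A_2,A_3$ such that
\[
 \bigl|\log\lambda_a(e^\sigma A_2+A_3)-u_a(\sigma)\bigr|\le13
 \qquad\text{for all }\sigma\in\R\text{ and }1\le a\le n.
\]
\end{theoremB}

Finally, we return to bounded ratios. Let $c_{\mathrm{vol}}(\gamma)$ be the
supremum of $R_\gamma(V(\bK))$ over all triples of convex bodies in $\R^n$.

\begin{theoremC}[Bounded ratios for mixed volumes]
Let $C$ be the constant of Theorem~A.
\begin{enumerate}
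\item For every $\gamma\in\BR(n)$,
\[
 c_{\mathrm{vol}}(\gamma)\le e^{Cn|\gamma|_1}
 \qquad\text{and}\qquad
 c_{\mathrm{Lor}}(\gamma)\le 2^{n^2|\gamma|_1/2}.
\]
\item There is $\gamma\in\BR(n)$ with $|\gamma|_1=4$ such that
\[
 c_{\mathrm{vol}}(\gamma)\ge\binom n{\lfloor n/2\rfloor}
 \qquad\text{and}\qquad
 c_{\mathrm{Lor}}(\gamma)\ge(3/2)^{\lfloor n^2/4\rfloor}.
\]
\item Let $D\ge0$. If a positive array $v$ satisfies
$R_\gamma(v)\le e^{D|\gamma|_1}$ for all $\gamma\in\BR(n)$, then there is a
triple $\bE$ of ellipsoids with
\[
 |\log v_\alpha-\log V_\alpha(\bE)|\le D+10n\qquad\text{for all }\alpha\in H(n).
\]
\end{enumerate}
\end{theoremC}

In logarithmic coordinates and the maximum norm, the Hausdorff distance from the
hive cone is therefore of order exactly $n$ for mixed volumes. Lorentzian forms
can lie at distance of order $n^2$ from both sets, which measures the failure of
Gurvits's conjecture.

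\subsection*{Related work}

The closest earlier result is due to Speyer \cite{Spe05}. He showed that, for
each fixed $n$, the logarithms of the coefficients of the forms $f_{\bA}$ fill
the hive cone up to a bounded error; see also \cite{Bra10}. His realization
argument is Viro's patchworking, which needs slack in every rhombus inequality.
Creating a fixed amount of slack in all of them can move a hive by order $n^2$.
At that accuracy one cannot distinguish mixed volumes from Lorentzian forms.

We avoid this loss by keeping the rhombus equalities. We treat the honeycomb as
an immersed trivalent graph and glue a curve along that graph, so that edges
which cross or overlap do not interact. This point of view comes from
Mikhalkin's correspondence theorem \cite{Mik05}. What we add is a gluing
construction with bounds independent of the graph. Our rounding lemma adapts the
deformations of honeycombs along paths and loops used in \cite{KT99} and
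\cite{Kar05}. Section~\ref{sec:necessary} combines Milman's theorem with two
known ideas: Gurvits's capacity \cite{Gur09}, and Barvinok's comparison of mixed
volumes of ellipsoids with mixed discriminants \cite{Bar97}. In degree three,
Chen, Gan, Liu, Wang and Wu found a ratio with
$c_{\mathrm{vol}}<c_{\mathrm{Lor}}$ \cite{CGLWW26}.

\section{From convex bodies to hives}\label{sec:necessary}

\subsection{Coefficients and values}

We use the following facts from \cite{BH20}. The forms $f_{\bK}$ and $f_{\bA}$
are Lorentzian. Partial derivatives and linear substitutions with nonnegative
coefficients preserve this property. The coefficients of a bivariate Lorentzian
form are log-concave. Note also that all coefficients of $f_{\bK}$ and $f_{\bA}$
are positive.

\begin{definition}[Logarithmic capacity]
For a ternary form $f$ of degree $n$ with positive coefficients, and for
$t\in\R^3$ and $\alpha\in H(n)$, put
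\[
 F_f(t)=\log f(e^{t_1},e^{t_2},e^{t_3}),\qquad
 \varphi_f(\alpha)=\inf_{t\in\R^3}\bigl(F_f(t)-\langle\alpha,t\rangle\bigr).
\]
For $f=f_{\bK}$ we write $F_{\bK}$ and $\varphi_{\bK}$, and likewise for
$f=f_{\bA}$.
\end{definition}

\begin{lemma}\label{lem:capacity}
If $f=\sum_\alpha\frac{n!}{\alpha!}v_\alpha x^\alpha$ is Lorentzian with
positive coefficients, then
\[
 0\le\varphi_f(\alpha)-\log v_\alpha\le3n\qquad\text{for all }\alpha\in H(n).
\]
\end{lemma}

\begin{proof}
The first inequality holds because $f(x)\ge v_\alpha x^\alpha$ for positive $x$.

If a polynomial in one variable has positive log-concave coefficients, then each
of its terms is a largest term at some positive value of the variable. Let
$g(x_2,x_3)$ be the coefficient of $x_1^{\alpha_1}$ in $f$. It is Lorentzian, so
we can choose $x_2,x_3>0$ at which its term in $x_2^{\alpha_2}x_3^{\alpha_3}$ is
largest. The form $(x_1,s)\mapsto f(x_1,sx_2,sx_3)$ is also Lorentzian, so we
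can then choose $x_1>0$ with $f(x)\le(n+1)x_1^{\alpha_1}g(x_2,x_3)$. At this
point,
\[
 f(x)\le(n+1)^2\,\frac{n!}{\alpha!}\,v_\alpha x^\alpha
 \le4^n3^nv_\alpha x^\alpha\le e^{3n}v_\alpha x^\alpha.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:matrix-hive}
For every triple $\bA$ of positive definite matrices, $\varphi_{\bA}$ is a hive.
\end{lemma}

\begin{proof}
Write $F=F_{\bA}$ and $M=\sum_ie^{t_i}A_i$. For $i\ne j$,
\[
 \partial_i\partial_jF(t)=-e^{t_i+t_j}\operatorname{tr}(M^{-1}A_iM^{-1}A_j)\le0.
\]
Hence $F(s\vee t)+F(s\wedge t)\le F(s)+F(t)$, where $\vee$ and $\wedge$ are the
coordinatewise maximum and minimum. If $s_i=t_i=0$, then
\begin{align*}
 &\varphi_{\bA}(\beta+2e_i)+\varphi_{\bA}(\beta+e_j+e_k)\\
 &\quad\le F(s\wedge t)-\langle\beta,s\wedge t\rangle
       +F(s\vee t)-\langle\beta+e_j+e_k,s\vee t\rangle\\
 &\quad\le F(s)+F(t)-\langle\beta,s+t\rangle-s_j-t_k\\
 &\quad=\bigl(F(s)-\langle\beta+e_i+e_j,s\rangle\bigr)
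       +\bigl(F(t)-\langle\beta+e_i+e_k,t\rangle\bigr).
\end{align*}
By homogeneity, neither bracket changes when a multiple of $(1,1,1)$ is added to
its variable. So the condition $s_i=t_i=0$ does not affect the two infima, and
\eqref{eq:rhombus} follows.
\end{proof}

\subsection{Reduction to ellipsoids}

Let $B^n$ be the Euclidean unit ball and let $\kappa_n$ be its volume.

\begin{lemma}\label{lem:ellipsoids}
If $E_i=A_i^{1/2}B^n$ for $i=1,2,3$, then
\[
 0\le\varphi_{\bE}(\alpha)-\log\kappa_n-\tfrac12\varphi_{\bA}(\alpha)\le n
 \qquad\text{for all }\alpha\in H(n).
\]
\end{lemma}

\begin{proof}
The support function of $\sum_ix_iE_i$ is
$\sum_ix_i\langle A_i\theta,\theta\rangle^{1/2}$. It lies between $1$ and
$\sqrt3$ times the support function of the ellipsoid
$(\sum_ix_i^2A_i)^{1/2}B^n$. Comparing volumes gives
\[
 0\le F_{\bE}(t)-\log\kappa_n-\tfrac12F_{\bA}(2t)\le\tfrac n2\log3\le n.
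\]
Now subtract $\langle\alpha,t\rangle$ and take infima.
\end{proof}

\begin{theorem}[Milman \cite{Mil86}; Milman--Pajor \cite{MP00} for nonsymmetric
bodies]\label{thm:milman}
There is an absolute constant $c_0$ such that, for every convex body
$K\subset\R^n$, there is an ellipsoid $E$ for which each of $K$ and $E$ is
covered by at most $e^{c_0n}$ translates of the other.
\end{theorem}

\begin{proof}[Proof of Theorem~A\,\textnormal{(i)}]
For mixed discriminants, take $h=\varphi_{\bA}$ and apply
Lemmas~\ref{lem:capacity} and~\ref{lem:matrix-hive}.

For convex bodies, choose $E_i$ for $K_i$ by Theorem~\ref{thm:milman}. After a
translation, $E_i=A_i^{1/2}B^n$. For every positive $x$, each of $\sum_ix_iK_i$
and $\sum_ix_iE_i$ is covered by at most $e^{3c_0n}$ translates of the other.
Thus $|F_{\bK}-F_{\bE}|\le3c_0n$, and so
$|\varphi_{\bK}-\varphi_{\bE}|\le3c_0n$. The function
$h=\log\kappa_n+\frac12\varphi_{\bA}$ is a hive. By Lemmas~\ref{lem:capacity}
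and~\ref{lem:ellipsoids}, it has the required property with $C=3c_0+4$.
\end{proof}

\section{Diagrams and their rounding}\label{sec:diagrams}

In this section we replace a hive by a trivalent graph in the plane all of whose
edges are long. The graph is allowed to cross and overlap itself.

\subsection{The diagram of a hive}

We use coordinates $(\sigma,u)$ in the plane, called \emph{time} and
\emph{height}, and the three directions
\[
 d_1=(-1,0),\qquad d_2=(1,1),\qquad d_3=(0,-1).
\]

\begin{definition}[Diagrams]
A \emph{diagram} is a finite graph with rays, subject to the following
conditions.
\begin{enumerate}
\item Each vertex $v$ is either a \emph{start} or a \emph{stop}, and has a
position $P_v=(\sigma_v,u_v)$. Positions need not be distinct.
\item Each edge has type $1$, $2$ or $3$, and each vertex lies on exactly one
edge of each type.
\item An edge of type $i$ leaves a start $s$. Either it is the ray
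$P_s+\R_{\ge0}d_i$, or it ends at a stop $t$ with $P_t=P_s+\ell d_i$ for some
$\ell\ge0$, called its \emph{length}.
\end{enumerate}
The \emph{size} of a diagram is the number of starts minus the number of stops.
A diagram is \emph{reduced} if all lengths are positive.
\end{definition}

Consider a diagram of size $n$, and suppose that $\sigma$ is not the time of a
vertex. The number of edges of type $1$ lying over $\sigma$ is the number of
later starts minus the number of later stops. For type $2$, the same holds with
earlier vertices. So exactly $n$ edges lie over $\sigma$. Their heights, in
weakly decreasing order, form the \emph{profile} of the diagram at $\sigma$.
Comparisons of profiles are understood to exclude finitely many times.

In a reduced diagram, the edges of types $1$ and $2$ form $n$ paths, which we
call \emph{sheets}. Put $\varepsilon_v=1$ for a start and $\varepsilon_v=-1$ for
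a stop. A sheet $S$ is the graph of a function
\begin{equation}\label{eq:sheet}
 u_S(\sigma)=c_S+\sum_{v\in S}\varepsilon_v\max(0,\sigma-\sigma_v),
\end{equation}
whose slopes are $0,1,0,\dots,0,1$ from left to right. A bounded edge of type
$3$ joins a start to a stop directly below it on another sheet.

\begin{lemma}\label{lem:hive-diagram}
Let $h$ be a hive with profile \eqref{eq:profile}.
\begin{enumerate}
\item We have $u_1\ge\dots\ge u_n$, and these functions form the profile of a
diagram of size $n$. The coordinates of its vertices are integer combinations of
values of $h$.
\item Put $G(u,\sigma)=h(n,0,0)+\sum_{a=1}^n\max(u,u_a(\sigma))$. Then
\[
 h(\alpha)=\min_{u,\sigma}\bigl(G(u,\sigma)-\alpha_1u-\alpha_2\sigma\bigr)
 \qquad\text{for all }\alpha\in H(n).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $h_a(p)=h(n-a,p,a-p)$, and put $\sigma_{a,p}=h_a(p-1)-h_a(p)$ for
$1\le p\le a$. For $1\le p<a\le n$, the three rhombus inequalities at
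$\beta=(n-a,p-1,a-p-1)$ read
\begin{gather}
 \sigma_{a,p}\le\sigma_{a-1,p}\le\sigma_{a,p+1},\label{eq:interlace}\\
 h_{a-2}(p-1)+h_a(p)\le h_{a-1}(p-1)+h_{a-1}(p).\label{eq:third}
\end{gather}
By \eqref{eq:interlace}, the maximum defining $S_a(\sigma)$ is attained at $p$
whenever $\sigma_{a,p}\le\sigma\le\sigma_{a,p+1}$. Here $\sigma_{a,0}=-\infty$
and $\sigma_{a,a+1}=\infty$. Hence
\[
 S_a(\sigma)=h_a(0)+\sum_{p=1}^a\max(0,\sigma-\sigma_{a,p}).
\]
So the slope of $u_a$ passes from $0$ to $1$ at each $\sigma_{a,p}$ and returns
to $0$ at each $\sigma_{a-1,p}$.

For $a\ge2$, consider $u_{a-1}-u_a=2S_{a-1}-S_a-S_{a-2}$. Its value at
$\sigma_{a-1,p}$ is the slack in \eqref{eq:third}, so it is nonnegative there.
It is concave on each interval cut out by these points, and constant near
$\pm\infty$. Therefore it is nonnegative everywhere.

On the graph of $u_a$, place a start at each time $\sigma_{a,p}$ and a stop at
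each time $\sigma_{a-1,p}$. The pieces of the graph are the edges of types $1$
and $2$. For $a<n$, join the start of $u_a$ at $\sigma_{a,p}$ by an edge of type
$3$ to the corresponding stop of $u_{a+1}$. For $a=n$, attach rays of type $3$.
This proves (i).

Since the $u_a$ are ordered,
\[
 G(u,\sigma)=\max_{0\le a\le n}\bigl(S_a(\sigma)+(n-a)u\bigr)
 =\max_{\alpha\in H(n)}\bigl(h(\alpha)+\alpha_1u+\alpha_2\sigma\bigr).
\]
The point $\alpha=(n-a,p,a-p)$ attains this maximum when
$\sigma_{a,p}\le\sigma\le\sigma_{a,p+1}$ and
$u_{a+1}(\sigma)\le u\le u_a(\sigma)$, where $u_0=\infty$ and
$u_{n+1}=-\infty$. This proves (ii).
\end{proof}

\subsection{Rounding}

\begin{lemma}\label{lem:reduce}
For every diagram there is a reduced diagram with the same size and profile
whose vertices are among those of the original.
\end{lemma}

\begin{proof}
Suppose that an edge of length zero joins a start $s$ to a stop $t$. Delete $s$,
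$t$, and every edge joining them. For each remaining type, one edge ended at $t$
and another left $s$. They have the same direction and $P_s=P_t$, so we can join
them into a single edge. This changes neither the size nor the profile. Repeat
until no edge of length zero remains.
\end{proof}

\begin{lemma}\label{lem:halve}
Let $\delta>0$, and let $\Gamma$ be a reduced diagram with vertices in
$(\frac\delta2\Z)^2$. There is a reduced diagram of the same size with vertices
in $(\delta\Z)^2$ whose profile differs from that of $\Gamma$ by at most
$\delta/2$.
\end{lemma}

\begin{proof}
The functions $u$, $\sigma-u$ and $-\sigma$ are constant on edges of types $1$,
$2$ and $3$, respectively. Call this constant the \emph{label} of the edge. The
three labels at a vertex sum to zero and determine its position.

Call an edge \emph{odd} if its label is not in $\delta\Z$. Each vertex lies on
zero or two odd edges. So the odd edges form disjoint cycles, and paths that
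begin and end with rays. The cycles have an even number of edges, since starts
and stops alternate along them. Along each path and cycle, change the labels
alternately by $\delta/2$ and $-\delta/2$. The labels at each vertex still sum
to zero, so they define new positions in $(\delta\Z)^2$. The two ends of a
bounded edge of type $i$ still differ by a multiple of $d_i$.

We check that this multiple is nonnegative. The old length is the difference
$y-x$ of two times or of two heights, with $x<y$ in $\frac\delta2\Z$. Each of
$x$ and $y$ has moved to a nearest multiple of $\delta$. The interval $[x,y]$
contains a multiple of $\delta$, and neither number moves past it. So the new
length is nonnegative, and we have a diagram.

Now move all vertices linearly from their old positions to their new ones.
Throughout the motion, each sheet of $\Gamma$ remains the graph of a function of
the form \eqref{eq:sheet}. Its height at a fixed time varies continuously and
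piecewise linearly. On each piece, its speed is that of the label of one edge,
and so is at most $\delta/2$. Thus every height changes by at most $\delta/2$,
and the same is true after sorting. Finally, apply Lemma~\ref{lem:reduce}.
\end{proof}

\begin{proposition}\label{prop:round}
For every hive $h$ there is a reduced diagram of size $n$ with vertices in
$(10\Z)^2$ whose profile differs from that of $h$ by at most $11$.
\end{proposition}

\begin{proof}
For $\epsilon>0$, the function $h(\alpha)-\epsilon\sum_i\alpha_i^2$ satisfies
every rhombus inequality strictly. Hence, for some $N$, there is a hive $h'$
with values in $10\cdot2^{-N}\Z$ and $|h'-h|\le1/2$. By \eqref{eq:profile}, the
profiles of $h$ and $h'$ differ by at most $1$. Apply
Lemmas~\ref{lem:hive-diagram} and~\ref{lem:reduce} to $h'$, and then apply
Lemma~\ref{lem:halve} $N$ times. These steps change the profile by less than
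$5+\frac52+\frac54+\dots=10$.
\end{proof}

\section{A hyperbolic curve along a diagram}\label{sec:gluing}

Throughout this section, $\Gamma$ is a reduced diagram of size $n$ with vertices
in $(10\Z)^2$. In particular, all its lengths are at least $10$.

\begin{proposition}\label{prop:glue}
There is a polynomial $f\in\R[x,w]$ of total degree $n$, monic of degree $n$ in
$x$, with the following properties.
\begin{enumerate}
\item For every real $w$, all roots of $f(\cdot,w)$ are real.
\item For every real $\sigma$, we have $f(x,e^\sigma)=\prod_S(x+\mu_S)$, where
$S$ runs over the sheets, $\mu_S>0$, and $|\log\mu_S-u_S(\sigma)|\le2$.
\end{enumerate}
\end{proposition}

In view of \eqref{eq:sheet}, a first guess is to replace the sheet $S$ by the
rational function $e^{c_S}\prod_{v\in S}(1+we^{-\sigma_v})^{\varepsilon_v}$. It
has the right size for $w>0$, but it has a pole for every stop. Each such pole
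coincides with a zero of a much higher sheet, joined to it by an edge of type
$3$. We will perturb the factors so that, near this point, the two sheets become
the two branches of a quadratic equation with holomorphic coefficients.

\subsection{The unknown factors}

For a Laurent series $g=\sum_{k\in\Z}g_k\zeta^k$ with real coefficients, put
\[
 \|g\|_-=\sum_k|g_k|4^{-k},\qquad \|g\|_+=\sum_k|g_k|4^{k}.
\]
These norms define Banach algebras of functions on the circles $|\zeta|=1/4$ and
$|\zeta|=4$. Write $[g]_{>0}$ and $[g]_{\le0}$ for the parts of $g$ with
positive and nonpositive exponents. Then
\begin{equation}\label{eq:projections}
 \|[g]_{>0}\|_-\le\min(\|g\|_-,\|g\|_+),\qquad
 \|[g]_{\le0}\|_+\le\min(\|g\|_-,\|g\|_+).
\end{equation}

\begin{definition}[The space of perturbations]
Let $\mathcal X$ be the set of families $(\xi_e,\eta_e)$, indexed by the edges
$e$ of type $3$, such that
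\[
 \xi_e=[\xi_e]_{>0},\quad\|\xi_e\|_-\le\tfrac14,\qquad
 \eta_e=[\eta_e]_{\le0},\quad\|\eta_e\|_+\le\tfrac14,
\]
and $\xi_e=\eta_e=0$ when $e$ is a ray. It is a complete metric space for the
distance
$\max_e\max(\|\xi_e-\xi_e'\|_-,\|\eta_e-\eta_e'\|_+)$. All Lipschitz constants
below refer to this distance.
\end{definition}

Given a point of $\mathcal X$, put
\[
 y_e^-=1+\zeta+\xi_e\quad(|\zeta|\le\tfrac14),\qquad
 y_e^+=1+\zeta+\eta_e\quad(|\zeta|\ge4).
\]
Then $\|y_e^--1\|_-\le1/2$ and $\|y_e^+/\zeta-1\|_+\le1/2$. So the series
\[
 g_e^-=\log y_e^-,\qquad g_e^+=\log(y_e^+/\zeta)
\]
are defined. The first has only positive exponents and the second has only
negative exponents. In the norm with the matching sign, $g_e^\pm$ is bounded by
$\log2$ and is $2$-Lipschitz, while $1/y_e^\pm$ is bounded by $2$ and is
$4$-Lipschitz.

For a vertex $v$, let $y_v^\pm$ and $g_v^\pm$ be the series of the edge of type
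$3$ at $v$. For $w\in\C$, put $\zeta_v=we^{-\sigma_v}$ and define
\[
 \Omega_v=\{w:\tfrac14<|\zeta_v|<4\},\qquad
 Y_v(w)=\begin{cases}
  y_v^-(\zeta_v),&|\zeta_v|\le1/4,\\
  y_v^+(\zeta_v),&|\zeta_v|\ge4.
 \end{cases}
\]
The annuli $\Omega_v$ of the vertices of one sheet have disjoint closures. For a
sheet $S$ and a vertex $v\in S$, set
\[
 X_S=e^{c_S}\prod_{v'\in S}Y_{v'}^{\varepsilon_{v'}},\qquad
 N_v=e^{c_S}\prod_{v'\in S\setminus\{v\}}Y_{v'}^{\varepsilon_{v'}}.
\]
The function $X_S$ is defined off the annuli of $S$, and $N_v$ is holomorphic
near $\overline{\Omega}_v$. On $\partial\Omega_v$ we have
$X_S=N_vY_v^{\varepsilon_v}$.

\begin{lemma}\label{lem:cofactor}
On $\overline\Omega_v$, in the variable $\zeta=\zeta_v$,
\[
 N_v=\begin{cases}
  e^{u_v}\exp\theta_v(\zeta)&\text{if $v$ is a start},\\
  e^{u_v}\,\zeta\exp\theta_v(\zeta)&\text{if $v$ is a stop},
 \end{cases}
\]
where $\theta_v$ is a Laurent series with real coefficients. In each of the two
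norms, $\theta_v$ is bounded by $1/100$ and is $1/100$-Lipschitz.
\end{lemma}

\begin{proof}
On $\overline\Omega_v$ we have $Y_{v'}=\zeta_{v'}\exp g_{v'}^+(\zeta_{v'})$ for
the vertices $v'$ of $S$ before $v$, and $Y_{v'}=\exp g_{v'}^-(\zeta_{v'})$ for
those after $v$. The signs $\varepsilon_{v'}$ before $v$ sum to $0$ if $v$ is a
start and to $1$ if $v$ is a stop. With \eqref{eq:sheet}, this gives the formula,
where
\[
 \theta_v(\zeta)=
 \sum_{\sigma_{v'}<\sigma_v}\varepsilon_{v'}\,
   g_{v'}^+(\zeta e^{\sigma_v-\sigma_{v'}})
 +\sum_{\sigma_{v'}>\sigma_v}\varepsilon_{v'}\,
   g_{v'}^-(\zeta e^{\sigma_v-\sigma_{v'}})
\]
and $v'$ runs over $S$.

Let $d\ge10$. If $g$ has only positive exponents, then
\[
 \|g(\zeta e^{-d})\|_\pm\le\sum_{k\ge1}|g_k|4^{-k}(16e^{-d})^k
 \le16e^{-d}\|g\|_-.
\]
Likewise, $\|g(\zeta e^{d})\|_\pm\le16e^{-d}\|g\|_+$ if $g$ has only negative
exponents. The $j$th vertex on either side of $v$ is at least $10j$ away in
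time. So the norm and the Lipschitz constant of $\theta_v$ are both at most
$2\cdot2\sum_{j\ge1}16e^{-10j}<1/100$.
\end{proof}

\subsection{The matching equations}

Let $e$ be a bounded edge of type $3$, joining a start $s$ to a stop $t$. Then
$\Omega_s=\Omega_t$ and $u_s-u_t\ge10$. Put
\begin{equation}\label{eq:r}
 r_e=\frac{N_t}{N_s}=e^{u_t-u_s}\,\zeta\exp(\theta_t-\theta_s).
\end{equation}
By Lemma~\ref{lem:cofactor}, in each of the two norms, $r_e$ is bounded by
$5e^{-10}$ and is $5e^{-10}$-Lipschitz.

\begin{lemma}\label{lem:match}
There is a point of $\mathcal X$ with the following property. For every bounded
edge $e$ of type $3$ there is a Laurent series $q_e$ with real coefficients,
absolutely convergent for $1/4\le|\zeta|\le4$, such that
\[
 q_e=y_e^-+\frac{r_e}{y_e^-}\ \text{ on }|\zeta|=\tfrac14,\qquad
 q_e=y_e^++\frac{r_e}{y_e^+}\ \text{ on }|\zeta|=4.
\]
Moreover, $|q_e-1-\zeta|\le1/100$ on the closed annulus.
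\end{lemma}

\begin{proof}
Let $m_e^-$ be the Laurent series of $r_e/y_e^-$ on the inner circle, and let
$m_e^+$ be that of $r_e/y_e^+$ on the outer circle. In the norm with the
matching sign, $m_e^\pm$ is bounded by $10e^{-10}$ and is $30e^{-10}$-Lipschitz.
Define a map on $\mathcal X$ by setting, for all bounded $e$ at once,
\[
 \xi_e^{\mathrm{new}}=[m_e^+]_{>0}-[m_e^-]_{>0},\qquad
 \eta_e^{\mathrm{new}}=[m_e^-]_{\le0}-[m_e^+]_{\le0}.
\]
By \eqref{eq:projections}, the new series have norms at most $20e^{-10}$, and
the map is $60e^{-10}$-Lipschitz. So it is a contraction of $\mathcal X$ into
itself. At its fixed point, put
\[
 q_e=1+\zeta+[m_e^+]_{>0}+[m_e^-]_{\le0}.
\]
The fixed point equations say that $y_e^-+m_e^-=q_e=y_e^++m_e^+$, coefficient by
coefficient. The last two terms of $q_e$ converge absolutely on the closed
annulus, and their sum has modulus at most $20e^{-10}$ there.
\end{proof}

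\begin{proof}[Proof of Proposition~\ref{prop:glue}]
Fix the point of $\mathcal X$ given by Lemma~\ref{lem:match}.

\smallskip\noindent
\emph{Step 1: definition of $f$.}
For $w\in\C$, let $f(x,w)$ be the product of the following factors:
\begin{enumerate}[label=(\alph*)]
\item $x+X_S$, for every sheet $S$ none of whose annuli contains $w$;
\item $x+N_s(1+\zeta_s)$, for every ray of type $3$ whose start $s$ has
$w\in\Omega_s$;
\item $x^2+N_sq_e(\zeta_s)\,x+N_sN_t$, for every bounded edge $e$ of type $3$,
from $s$ to $t$, with $w\in\Omega_s$.
\end{enumerate}
Each sheet is counted exactly once, so $f$ is monic of degree $n$ in $x$. On
$\partial\Omega_s$, a factor (b) agrees with the factor (a) of its sheet. By
Lemma~\ref{lem:match}, a factor (c) agrees there with
\[
 (x+N_sY_s)(x+N_t/Y_t),
\]
which is the product of the factors (a) of its two sheets.

Hence the coefficients of $f(\cdot,w)$ are continuous on $\C$ and holomorphic
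off finitely many circles. By Morera's theorem they are entire. For large $|w|$
all factors are of kind (a), and $X_S=O(|w|)$ because
$\sum_{v\in S}\varepsilon_v=1$. So the coefficient of $x^{n-j}$ is a polynomial
in $w$ of degree at most $j$. All factors are real for real $w$. Thus
$f\in\R[x,w]$ has total degree $n$.

\smallskip\noindent
\emph{Step 2: the roots are real.}
Let $w$ be real. Only the factors (c) need attention. The discriminant of such a
factor is $N_s^2(q_e^2-4r_e)$. If $w<0$, then $r_e<0$ by \eqref{eq:r}. If $w>0$,
then $q_e>1$ and $0<r_e\le5e^{-10}$. In both cases the discriminant is positive.
This proves (i).

\smallskip\noindent
\emph{Step 3: the size of the roots.}
Let $w=e^\sigma$. For a factor (a), take $\mu_S=X_S(w)$. By \eqref{eq:sheet},
\[
 \log\mu_S-u_S(\sigma)=\sum_{v\in S}\varepsilon_v\,g_v^\pm(\zeta_v),
\]
with the sign $+$ for vertices before $\sigma$ and $-$ for those after. The
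$j$th vertex on either side contributes at most $e^{-10(j-1)}\log2$ in absolute
value. So the sum has absolute value less than $2$.

Now let $w\in\Omega_v$ with $v\in S$, and write $\zeta=\zeta_v$. Then
\[
 e^{u_S(\sigma)}=\begin{cases}
  e^{u_v}\max(1,\zeta)&\text{if $v$ is a start},\\
  e^{u_v}\,\zeta/\max(1,\zeta)&\text{if $v$ is a stop}.
 \end{cases}
\]
A factor (b) equals $x+N_sy$ with $y=1+\zeta$. A factor (c) equals
$(x+N_sy)(x+N_t/y)$, where $y\in[q_e/2,q_e]$ is the larger root of
$y^2-q_ey+r_e$. In both cases $1/2\le y/\max(1,\zeta)\le3$. Assign the value
$N_sy$ to the sheet of $s$, and in case (c) assign $N_t/y$ to the sheet of $t$.
By Lemma~\ref{lem:cofactor}, the errors in the logarithms are at most
$\log3+1/100<2$. This proves (ii).
\end{proof}

\subsection{From the curve to matrices}

We use the solution of the Lax conjecture.

\begin{theorem}[Helton--Vinnikov \cite{HV07}; Lewis--Parrilo--Ramana
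\cite{LPR05}]\label{thm:lax}
Let $p$ be a real ternary form of degree $n$ with $p(1,0,0)=1$. If
$p(\cdot,x_2,x_3)$ has only real roots for all real $x_2,x_3$, then
$p=\det(x_1I+x_2A_2+x_3A_3)$ for some real symmetric $n\times n$ matrices
$A_2,A_3$.
\end{theorem}

\begin{proof}[Proof of Theorem~B]
Choose a diagram for $h$ by Proposition~\ref{prop:round}, and let $f$ be the
polynomial given by Proposition~\ref{prop:glue}. The form
$p=x_3^nf(x_1/x_3,x_2/x_3)$ satisfies the hypotheses of Theorem~\ref{thm:lax};
the case $x_3=0$ follows by continuity of the roots. So
\[
 f(x,w)=\det(xI+wA_2+A_3)
\]
with $A_2,A_3$ real symmetric, and the eigenvalues of $e^\sigma A_2+A_3$ are the
numbers $\mu_S$. Their sorted logarithms are within $2$ of the profile of the
diagram, and hence within $13$ of the profile of $h$. By continuity, this holds
at every $\sigma$.

Finally, $u_n(\sigma)$ is constant near $-\infty$ and $u_n(\sigma)-\sigma$ is
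constant near $+\infty$. Letting $\sigma\to\mp\infty$ gives $\lambda_n(A_3)>0$
and $\lambda_n(A_2)>0$.
\end{proof}

\section{Realization and optimal constants}

\subsection{Realization of hives}

\begin{proof}[Proof of Theorem~A\,\textnormal{(ii)}]
Let $h$ be a hive, take $A_2,A_3$ from Theorem~B, and put
\[
 \bA=(cI,cA_2,cA_3),\qquad c=e^{h(n,0,0)/n}.
\]
Then
\[
 F_{\bA}(u,\sigma,0)=h(n,0,0)
 +\sum_{a=1}^n\log\bigl(e^u+\lambda_a(e^\sigma A_2+A_3)\bigr).
\]
With $G$ as in Lemma~\ref{lem:hive-diagram}, it follows that
\[
 -13n\le F_{\bA}(u,\sigma,0)-G(u,\sigma)\le(13+\log2)n.
\]
By homogeneity, the infimum defining $\varphi_{\bA}$ may be taken over $t_3=0$.
So Lemma~\ref{lem:hive-diagram}(ii) gives
\begin{equation}\label{eq:realize}
 -13n\le\varphi_{\bA}(\alpha)-h(\alpha)\le14n.
\end{equation}
By Lemma~\ref{lem:capacity}, $|\log D_\alpha(\bA)-h(\alpha)|\le16n$.

For mixed volumes, apply \eqref{eq:realize} to the hive $2(h-\log\kappa_n)$. Let
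$\bE$ be the ellipsoids attached to the resulting matrices in
Lemma~\ref{lem:ellipsoids}. Then
\[
 -\tfrac{13}2n\le\varphi_{\bE}(\alpha)-h(\alpha)\le8n,
\]
and Lemma~\ref{lem:capacity} gives $|\log V_\alpha(\bE)-h(\alpha)|\le10n$.
\end{proof}

Because hives form a convex cone, arrays of mixed volumes can be multiplied and
raised to powers, up to the same kind of error.

\begin{corollary}
Let $\bK,\bK'$ be triples of convex bodies in $\R^n$, and let $s,t\ge0$. There
is a triple $\bE$ of ellipsoids such that, for all $\alpha\in H(n)$,
\[
 \bigl|\log V_\alpha(\bE)-s\log V_\alpha(\bK)-t\log V_\alpha(\bK')\bigr|
 \le\bigl(10+C(s+t)\bigr)n.
\]
\end{corollary}

\begin{proof}
Take hives $h,h'$ for $\bK,\bK'$ from Theorem~A(i), and apply Theorem~A(ii) to
$sh+th'$.
\end{proof}

\subsection{Bounded ratios}

\begin{proof}[Proof of Theorem~C]
Recall that $\gamma\in\BR(n)$ if and only if $\langle\gamma,h\rangle\le0$ for
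every hive $h$. The distance from a point to a closed convex cone is its largest
pairing with a vector of the polar cone in the dual unit ball. For a positive
array $v$, this gives
\begin{equation}\label{eq:duality}
 \min_{h\text{ a hive}}\ \max_\alpha|\log v_\alpha-h(\alpha)|
 =\max\bigl\{\log R_\gamma(v):\gamma\in\BR(n),\ |\gamma|_1\le1\bigr\}.
\end{equation}

\smallskip\noindent
\emph{For (i).}
The bound on $c_{\mathrm{vol}}$ follows from \eqref{eq:duality} and
Theorem~A(i). If $\sum_\alpha v_\alpha x^\alpha/\alpha!$ is strictly Lorentzian,
then every triangular ratio of $v$ is at most $2$; see
\cite[Section~3]{BRS26}. Hence
$\log v_\alpha-\frac{\log2}2\sum_i\alpha_i^2$ is a hive. It lies within
$\frac{\log2}2n^2$ of $\log v$, which gives the bound on $c_{\mathrm{Lor}}$.

\smallskip\noindent
\emph{For (ii).}
Let $a=\lfloor n/2\rfloor$ and $b=n-a$, and define $\gamma$ by
\[
 R_\gamma(v)=\frac{v_{(n,0,0)}\,v_{(0,a,b)}}{v_{(b,a,0)}\,v_{(a,0,b)}}.
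\]
This is the ratio in the reverse Khovanskii--Teissier inequality. It is the
product of the triangular ratios with $i=1$ over all $\beta\in H(n-2)$ with
$\beta_2<a$ and $\beta_3<b$. So $\gamma\in\BR(n)$. Take
\[
 K_1=[0,1]^n,\qquad K_2=[0,1]^a\times[0,\epsilon]^b,\qquad
 K_3=[0,\epsilon]^a\times[0,1]^b.
\]
As $\epsilon\to0$, the form $f_{\bK}$ tends to $(x_1+x_2)^a(x_1+x_3)^b$, and
$R_\gamma(V(\bK))$ tends to $\binom na$.

Next take $v_\alpha=(3/2)^{\alpha_1^2/2}\,(1/4)^{(\alpha_2^2+\alpha_3^2)/2}$.
For every $\beta\in H(n-2)$, the Hessian $(v_{\beta+e_i+e_j})_{i,j}$ is
congruent, by a positive diagonal matrix, to
\[
 \begin{pmatrix}3/2&1&1\\1&1/4&1\\1&1&1/4\end{pmatrix}.
\]
This matrix has determinant $3/32$ and a negative principal minor of order two.
Its signature is therefore $(+,-,-)$, and
$\sum_\alpha v_\alpha x^\alpha/\alpha!$ is strictly Lorentzian. Substitution
gives $R_\gamma(v)=(3/2)^{ab}$, and $ab=\lfloor n^2/4\rfloor$.

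\smallskip\noindent
\emph{For (iii).}
By \eqref{eq:duality}, there is a hive within $D$ of $\log v$. Apply
Theorem~A(ii) to it.
\end{proof}

\section{Concluding remarks}

The three sides of $H(n)$ carry the mixed volumes of the pairs $(K_1,K_2)$,
$(K_2,K_3)$ and $(K_1,K_3)$. By \cite{KT99}, the increments of hives along these
sides are exactly the spectra of triples of Hermitian matrices $X$, $Y$ and
$X+Y$. So Theorem~A shows that Horn's inequalities describe, up to a factor
$C^n$, which three of Shephard's log-concave sequences can occur together.

Theorem~C(iii) has no analogue for four bodies, even in the plane. The mixed
areas $p_{ij}$ of four bodies satisfy
\[
 \sqrt{p_{14}p_{23}}\le\sqrt{p_{12}p_{34}}+\sqrt{p_{13}p_{24}};
\]
see \cite[Section~1]{Huh26}. Thin neighborhoods of segments can make either term
on the right arbitrarily small compared with the other two. The geometric mean
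of two such arrays obeys every multiplicative inequality, yet it violates this
one by an arbitrarily large factor.

Volume polynomials of convex bodies are limits of multiples of volume
polynomials of nef divisors \cite{HMWX26}. So every hive is also realized, up to
a factor $C^n$, by intersection numbers of three nef real divisor classes. We
have not proved the analogue of Theorem~A(i) for arbitrary nef divisors, because
our argument relies on Milman's theorem. By Theorem~A, that analogue is
equivalent to the assertion that the intersection numbers of three ample
divisors on an $n$-dimensional projective variety agree, up to a factor $C^n$,
with the mixed volumes of three ellipsoids.

\end{document}
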